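\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc} \usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm, centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}{{\bf 1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hn}{\widehat{\nu}}
\newcommand{\hP}{\widehat{\P}}
\newcommand{\eps}{\varepsilon}
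\newcommand{\cS}{\mathbf{S}}
\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}

\begin{document}
\title[Sharp hitting time estimates]{Sharp hitting time estimates for non-symmetric L\'{e}vy processes on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give two-sided estimates of the probability that a real L\'{e}vy process avoids a point or a bounded interval up to time $t$. For centred processes they hold for all times, starting points and intervals under the single assumption of lower scaling with index greater than one. This removes the lower bound on the compensated potential kernel assumed by Grzywny, Le\.{z}aj and Mi\'{s}ta. The estimates take a new form, in which the jumps over the interval appear explicitly, and we find a necessary and sufficient condition on the L\'{e}vy measure for them to reduce to the known one. We also treat local scaling and non-zero mean.
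\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the tail of the first hitting time $T_B$ of $B=[-R,0]$, $R\geq0$, by a real L\'{e}vy process $X$ started at $x>0$. We consider processes whose concentration function
\[
h(s)=\frac{\sigma^2}{s^2}+\int_\R\Big(1\wedge\frac{z^2}{s^2}\Big)\,\nu(dz),\quad s>0,
\]
satisfies a lower scaling condition with index $\alpha>1$. Put $g(s)=1/(sh(s))$, let $V$ and $\hV$ be the renewal functions of the ascending and descending ladder height processes, and let $t$ and $r$ be related by $t=1/h(r)$. In this notation, the large time part of the main theorem of Grzywny, Le\.{z}aj and Mi\'{s}ta \cite[Theorem 6.10]{GLM} reads
\begin{equation}\label{eq:old}
\P^x(T_B>t)\approx\frac{\hV(x)}{\hV(x+R)}\,\frac{g(x+R)}{g(r)},\quad x+R\leq r.
\end{equation}
It has three assumptions: the scaling is global, $\E X_1=0$, and on one half-line the compensated $\lambda$-potential kernel $K^\lambda$ dominates the symmetrized kernel $H$ for small $\lambda$. The last one is hard to check. Beyond the symmetric case, it is verified in \cite{GLM} for a family of nearly symmetric processes with regular L\'{e}vy densities. It cannot simply be deleted, since \eqref{eq:old} fails for spectrally positive stable processes.

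Our main result, Theorem \ref{thm:main}, gives the estimate that holds without this assumption. With $\hn(dz)=\nu(-dz)$, for $x+R\leq r$ we prove that
\begin{equation}\label{eq:new}
\P^x(T_B>t)\approx\frac{\hV(x)}{\hV(x+R)}\Big(\frac{x+R}{r}+J_r(x,R)\Big),
\end{equation}
where
\begin{equation}\label{eq:J}
J_r(x,R)=\frac{x+R}{g(r)}\int_{(R,\infty)}\frac{z-R}{x+z-R}\bigg(\frac{V(z-R)}{V(z)}\,g(z\wedge r)\bigg)^2\,\hn(dz).
\end{equation}
For $x+R>r$ the probability is comparable to $1\wedge\hV(x)/\hV(r)$. If $B$ is a point, then the renewal functions cancel, and \eqref{eq:new} is explicit in terms of $\sigma$ and $\nu$.

The other two assumptions of \cite{GLM} are relaxed as well. Theorem \ref{thm:main} needs scaling only below the scale $r$ and a bound on the truncated drift at that scale, and it needs no moments. Under global scaling it applies at all times if $\E X_1=0$, and until the drift starts to dominate if $\E X_1\neq0$. The remaining times are covered by Theorem \ref{thm:global}. When the drift points towards $B$, the estimate there contains the survival probability in a half-line, a large deviation quantity which we do not estimate further.

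As an application, in Corollary \ref{cor:point} we find the order of each branch of the compensated potential kernel $K$ of a centred process with global scaling:
\begin{equation}\label{eq:K}
K(-x)\approx\frac{x}{\E X_1^2}+\int_{(0,\infty)}(x\wedge z)\,g(z)^2\,\hn(dz),\quad x>0.
\end{equation}
We deduce in Theorem \ref{thm:criterion} that \eqref{eq:old} holds for such a process if and only if
\begin{equation}\label{eq:criterion}
\int_{(0,s]}z^2\,\nu(dz)\leq C\bigg(\sigma^2+\int_{[-s,0)}z^2\,\nu(dz)\bigg),\quad s>0,
\end{equation}
for some $C$. Uchiyama \cite[Section 1]{U18} asks for a reasonable condition under which one branch of the potential function of a random walk is bounded below by a multiple of the other. Corollary \ref{cor:walk} gives a necessary and sufficient one for walks with lower scaling index greater than one.

Hitting times of recurrent stable processes go back to Port \cite{Port}; see \cite{KKPW} for the law of the hitting time of a point. Symmetric processes with completely monotone jumps are studied in \cite{JK}. Grzywny and Ryznar \cite{GR} proved \eqref{eq:old} for symmetric processes with global scaling, and \cite{GLM} extends their method, using the exit time estimates of \cite{G19}. Spectrally one-sided processes, and some processes close to them, are handled separately in \cite[Lemmas 6.11, 6.12 and Corollary 6.13]{GLM}. Takeda and Yano \cite{TY} proved that $K$ exists under an integrability condition alone, and Iba \cite{Iba25,Iba26} studied conditioning to avoid bounded sets and hitting probabilities of finite sets. For random walks on $\Z$, Uchiyama estimated the symmetrized potential function in great generality \cite{U18}, and found uniform asymptotics of hitting times in the domain of attraction of a stable law \cite{U19}. Integrals of one tail against a squared weight, as in \eqref{eq:K}, already appear in his asymptotic formulas for relatively stable and asymptotically stable walks \cite[Theorem 7 and Section 8]{U18}.

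The plan of the paper is the following. Section \ref{sec:prelims} fixes the setting. In Section \ref{sec:green} we prove local versions of the half-line estimates of \cite{G19,GLM}. Section \ref{sec:escape} contains the main argument, which estimates $\P^x(T_B=\infty)$ for processes with non-zero mean. It rests on the fact that, at each scale, this probability has the largest possible order on at least one side of $B$. In Section \ref{sec:estimates} we reduce the fixed time problem to that one by changing the large jumps. The criterion \eqref{eq:criterion} and examples are in Subsection \ref{subsec:ex}.

\section{Preliminaries}\label{sec:prelims}
\noindent{\bf Notation}. We fix $\alpha\in(1,2]$, $\chi\in(0,1]$ and $M\geq1$. Except in Subsection \ref{subsec:ex}, or where indicated, all constants depend only on these three numbers. This includes the constants implicit in $\lesssim$, $\gtrsim$ and $\approx$, which stand for one-sided and two-sided inequalities up to positive factors. The values of $c$, $C$, $\eps$ and $A$ may differ between occurrences. A hat marks objects related to the dual process $-X$.

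Let $X$ be a non-deterministic real L\'{e}vy process with $\E e^{i\xi X_t}=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=\sigma^2\xi^2-i\gamma\xi-\int_\R\big(e^{i\xi z}-1-i\xi z\ind_{|z|<1}\big)\,\nu(dz)
\]
and $\sigma\geq0$. Besides $h$ and $g$ we use
\[
b_s=\gamma+\int_\R z\big(\ind_{|z|<s}-\ind_{|z|<1}\big)\,\nu(dz),\qquad m(s)=\sigma^2+\int_{|z|\leq s}z^2\,\nu(dz).
\]
The function $h$ is continuous and non-increasing, $s^2h(s)=s/g(s)$ is non-decreasing, and $\nu(|z|\geq s)\leq h(s)$. By Pruitt's inequality \cite{Pruitt}, there is an absolute constant $C$ such that
\begin{equation}\label{eq:pruitt}
\P\Big(\sup_{u\leq t}|X_u|\geq s\Big)\leq Ct\big(h(s)+|b_s|/s\big),\quad s,t>0.
\end{equation}

For $r\in(0,\infty]$, we say that the \emph{scaling condition} $\cS(r)$ holds if
\begin{equation}\label{eq:scaling}
h(s)\geq\chi\,(s'/s)^\alpha\,h(s')
\end{equation}
for all finite $0<s\leq s'\leq r$. In that range we then have
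\begin{equation}\label{eq:g}
\frac{s}{s'}\leq\frac{g(s)}{g(s')}\leq\frac1\chi\Big(\frac{s}{s'}\Big)^{\alpha-1},
\end{equation}
which will often be used without comment. For finite $r$, we say that $\cC(r)$ holds if
\[
\cS(r)\text{ holds}\quad\text{and}\quad|b_r|\leq Mrh(r).
\]
Both conditions pass to the dual process. Parts (a) and (d) of the next lemma are known, see \cite{GS}.

\begin{lemma}\label{lem:int}
Assume $\cS(r)$ and let $s\leq r$ be finite and positive. Then
\begin{itemize}
\item[(a)] $\int_{s\leq|z|<r}|z|\,\nu(dz)\lesssim1/g(s)$,
\item[(b)] $\int_{|z|\leq s}|z|\,g(|z|)^2\,\nu(dz)\lesssim g(s)$,
\item[(c)] $\int_{|z|\geq s}g(|z|\wedge r)^2\,\nu(dz)\leq3g(s)/s$,
\item[(d)] $m(s)\approx s^2h(s)$.
\end{itemize}
\end{lemma}
\begin{proof}
Splitting into dyadic shells, we bound the integral in (a) by $2\sum1/g(2^ks)$, where $k\geq0$ and $2^ks<r$, and the one in (b) by $C\sum_{k\geq0}g(2^{-k}s)$. Now use \eqref{eq:g}.

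For (c), put $p=s^2h(s)$. If $|z|\geq s$, then $z^2h(|z|)\geq p\vee m(|z|)$. As $m$ is non-decreasing and right-continuous,
\[
\int_{|z|\geq s}g(|z|)^2\,\nu(dz)\leq\int_{[s,\infty)}\frac{dm(z)}{(p\vee m(z))^2}\leq\int_0^\infty\frac{dw}{(p\vee w)^2}=\frac{2g(s)}{s}.
\]
If $r<\infty$, then also $g(r)^2\nu(|z|>r)\leq g(r)/r\leq g(s)/s$.

Finally, $m(s)\leq s^2h(s)$, and for $\eps=(\chi/2)^{1/\alpha}$ we have $2h(s)\leq h(\eps s)\leq m(s)/(\eps s)^2+h(s)$. This gives (d).
\end{proof}

Since $\Re\psi(\xi)\geq\xi^2m(1/\xi)/3$ for $\xi>0$, under $\cS(r)$ we get, for $s\leq r$,
\begin{equation}\label{eq:repsi}
\Re\psi(\xi)\gtrsim\xi^2s^2h(s),\quad0<\xi\leq1/s.
\end{equation}
In particular $\Re\psi(1/s)\approx h(s)$. One always has $h(s)\approx\sup_{|\xi|\leq1/s}\Re\psi(\xi)$ by \cite[Lemma 4]{G14}. Hence, up to the value of $\chi$, the condition $\cS(\infty)$ is the assumption $\Re\psi\in{\rm WLSC}(\alpha,\chi)$ of \cite{GLM}. Under $\cC(r)$, Lemma \ref{lem:int}(a) gives
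\begin{equation}\label{eq:b}
|b_s|\lesssim sh(s),\qquad|\psi(1/s)|\leq2h(s)+|b_s|/s\lesssim h(s),\qquad s\leq r.
\end{equation}
Under $\cS(\infty)$ it shows that $\mu=\E X_1$ exists and
\begin{equation}\label{eq:mu}
|b_s-\mu|\lesssim sh(s),\quad s>0.
\end{equation}

For the rest of this section we assume $\cC(r)$. For closed $F$ and open $D$, let $T_F=\inf\{t\geq0\colon X_t\in F\}$ and $\tau_D=T_{D^c}$. We abbreviate $T_y=T_{\{y\}}$ and $\tau=\tau_{(0,\infty)}$. By \eqref{eq:repsi}, the function $1/(1+\Re\psi)$ is integrable. Therefore points are regular for themselves, the $\lambda$-potential kernel $u^\lambda$ is continuous for $\lambda>0$, and
\begin{equation}\label{eq:hit}
u^\lambda(x)=\frac1{2\pi}\int_\R\frac{e^{-ix\xi}}{\lambda+\psi(\xi)}\,d\xi,\qquad\E^xe^{-\lambda T_y}=\frac{u^\lambda(y-x)}{u^\lambda(0)},
\end{equation}
see \cite[Section II.5]{Bertoin}. Put $K^\lambda(x)=u^\lambda(0)-u^\lambda(x)\geq0$ and
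\[
H^\lambda(x)=K^\lambda(x)+K^\lambda(-x)=\frac2\pi\int_0^\infty(1-\cos x\xi)\,\Re\frac1{\lambda+\psi(\xi)}\,d\xi.
\]
By \cite[Theorem 1.1]{TY}, the integrability of $1/|\lambda+\psi|$ implies that $K^\lambda$, and so $H^\lambda$, has a finite pointwise limit as $\lambda\to0^+$. We denote these limits by $K$ and $H$.

\begin{lemma}\label{lem:H}
Assume $\cC(r)$ and let $0<s\leq r$. Then $H^\lambda(s)\lesssim g(s)$ for all $\lambda>0$, and $H^\lambda(s)\gtrsim g(s)$ for $\lambda\leq h(s)$. Moreover, $u^{h(s)}(0)\approx g(s)$.
\end{lemma}
\begin{proof}
By \eqref{eq:repsi} and \eqref{eq:g},
\[
\int_{1/s}^\infty\frac{d\xi}{\Re\psi(\xi)}\lesssim\int_0^sg(w)\frac{dw}{w}\lesssim g(s),\qquad\int_0^{1/s}\frac{s^2\xi^2}{\Re\psi(\xi)}\,d\xi\lesssim\int_0^{1/s}\frac{d\xi}{h(s)}=g(s).
\]
This gives both upper bounds. If $\lambda\leq h(s)$, then by \eqref{eq:repsi} and \eqref{eq:b} the integrand defining $H^\lambda(s)$ is at least $c/h(s)$ on $[1/s,2/s]$. Hence $2u^\lambda(0)\geq H^\lambda(s)\gtrsim g(s)$.
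\end{proof}

The Green function $G_D$ of an open set $D$ is the increasing limit, as $\lambda\to0^+$, of
\begin{equation}\label{eq:hunt}
G_D^\lambda(x,y)=u^\lambda(y-x)-\E^x\big[e^{-\lambda\tau_D}u^\lambda(y-X_{\tau_D})\big].
\end{equation}
It is the expected local time at $y$ before $\tau_D$, so it increases with $D$. The strong Markov property and Hunt's switching identity \cite[Theorem VI.1.16]{BG} give
\begin{equation}\label{eq:Ghit}
G_D(x,y)=\P^x(T_y<\tau_D)\,G_D(y,y),\qquad G_D(x,y)=\widehat G_D(y,x).
\end{equation}
We use the Ikeda--Watanabe formula \cite{IW} in the form of the compensation formula: for Borel $\Phi\geq0$, summing over the jump times,
\begin{equation}\label{eq:IW}
\E^x\sum_{t\leq\tau_D}\Phi(X_{t-},\Delta X_t)=\int_D\int_\R G_D(x,y)\Phi(y,z)\,\nu(dz)\,dy.
\end{equation}
We write $G=G_{(0,\infty)}$ and $\Gamma(x,s)=\int_0^sG(x,y)\,dy$.

\subsection{Fluctuation theory}
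As $\Re\psi$ grows faster than linearly, $X$ has unbounded variation, and $0$ is regular for both open half-lines \cite{Rogozin}. We need the following standard facts, together with their duals; see \cite[Chapter VI]{Bertoin} and \cite{Silverstein}.

The renewal functions $V$ and $\hV$ are continuous, non-decreasing and subadditive on $[0,\infty)$. They vanish on $(-\infty,0]$ and are positive on $(0,\infty)$. In particular $V(s')/s'\leq2V(s)/s$ for $0<s\leq s'$. By \cite[Theorem VI.20]{Bertoin}, they can be normalized so that for Borel $\varphi\geq0$,
\begin{equation}\label{eq:WH}
\int_0^\infty G(x,y)\varphi(y)\,dy=\int_0^x\hV(dv)\int_0^\infty V(dw)\,\varphi(x-v+w).
\end{equation}
It follows that
\begin{equation}\label{eq:Gamma0}
\hV(x)V(s-x)\leq\Gamma(x,s)\leq\hV(x)V(s),\quad x,s>0.
\end{equation}
The process $\hV(X_{t\wedge\tau})$ is a supermartingale (see \cite[Lemma 1]{CD}), so
\begin{equation}\label{eq:exit}
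\P^x\big(X_{\tau_{(0,s)}}\geq s\big)\leq\hV(x)/\hV(s),\quad0<x\leq s.
\end{equation}
Lastly, if $X$ drifts to $+\infty$, then $\hV(\infty)<\infty$ and
\begin{equation}\label{eq:never}
\P^x(\tau=\infty)=\hV(x)/\hV(\infty),\quad x>0.
\end{equation}

\section{Green function and boundary behaviour}\label{sec:green}
For centred processes with global scaling, Proposition \ref{prop:green} and the estimate \eqref{eq:half} below are contained in \cite[Corollary 5 and Theorem 6]{G19} and \cite[Corollaries 5.5 and 5.6]{GLM}. We need them under $\cC(r)$, so we give proofs. As in \cite{GR,GLM}, the starting point is that $X$ is likely to hit nearby points.

\begin{lemma}\label{lem:harnack}
Assume $\cC(r)$. For every $A\geq1$ there is $c_A>0$ such that
\[
\P^x(T_y<\tau)\geq c_A,\quad x,y\in[s/A,As],\quad 0<s\leq r.
\]
Moreover, $G(y,y)\approx G_{\{0\}^c}(y,y)\approx g(y)$ for $0<y\leq r$.
\end{lemma}
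\begin{proof}
Let $a\leq r$ and $\lambda=h(\eps a)$. By \eqref{eq:pruitt} and \eqref{eq:b}, we can fix $\eps\in(0,1)$ so that
\[
\E e^{-\lambda\tau_{(-a,a)}}\leq Ch(a)/\lambda\leq1/4.
\]
By \eqref{eq:hit} and Lemma \ref{lem:H}, we can then fix $\eta\in(0,\eps)$ so that
\[
1-\E e^{-\lambda T_w}\leq Cg(|w|)/g(\eps a)\leq1/4,\quad0<|w|\leq\eta a.
\]
Comparing both times with an independent exponential time of rate $\lambda$, we obtain $\P(T_w<\tau_{(-a,a)})\geq1/2$. Take $a=s/A$ and go from $x$ to $y$ in at most $\lceil A^2/\eta\rceil$ such steps. This proves the first claim.

Taking $a=y$, we get from \eqref{eq:hunt} that $G(y,y)\geq\frac34u^\lambda(0)\gtrsim g(y)$. On the other hand, for every $\lambda>0$,
\[
G^\lambda_{\{0\}^c}(y,y)=u^\lambda(0)-\frac{u^\lambda(-y)u^\lambda(y)}{u^\lambda(0)}\leq H^\lambda(y)\lesssim g(y).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:green}
Assume $\cC(r)$ and let $x,y\in(0,r]$. Then $V(x)\hV(x)\approx xg(x)$ and
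\begin{equation}\label{eq:green}
G(x,y)\approx\frac{\hV(x)V(y)}{x\vee y},\qquad\Gamma(x,y)\approx\frac{y}{x+y}\,\hV(x)V(y).
\end{equation}
If $x\leq y$, then $\P^x(T_y<\tau)\approx\hV(x)/\hV(y)$.
\end{proposition}
\begin{proof}
By \eqref{eq:Ghit}, $G(x,w)=\hP^w(T_x<\tau)G(x,x)$. Hence $G(x,w)\lesssim g(x)$ for all $w$. Furthermore, Lemma \ref{lem:harnack} for the dual process and the strong Markov property show that
\begin{equation}\label{eq:Gharnack}
G(x,w)\approx G(x,y),\quad y/A\leq w\leq Ay,
\end{equation}
with constants depending also on $A$. Thus \eqref{eq:Gamma0} yields
\[
xg(x)\lesssim\Gamma(x,x)\leq\hV(x)V(x)\leq\Gamma(x,2x)\lesssim xg(x).
\]
Together with the subadditivity of $\hV$, this gives $V(\eps y)/V(y)\lesssim g(\eps y)/g(y)$ for $\eps\in(0,1)$. So we can fix $\eps$ such that $V(\eps y)\leq V(y)/2$ for all $y\leq r$. If $x\leq y$, then by \eqref{eq:WH},
\[
\tfrac12\hV(x)V(y)\leq\int_{\eps y}^{2y}G(x,w)\,dw\leq2\hV(x)V(y),
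\]
and the integral is comparable to $yG(x,y)$ by \eqref{eq:Gharnack}. The case $x>y$ follows by duality.

The lower bound for $\Gamma(x,y)$ is obtained by integrating over $[y/2,y]$. The upper bound follows by integration if $y\leq x$, and from \eqref{eq:Gamma0} otherwise. The last claim follows from \eqref{eq:Ghit}.
\end{proof}

The next lemma allows us to avoid inverting Laplace transforms.

\begin{lemma}\label{lem:time}
Assume $\cC(r)$ and put $t=1/h(r)$. Let $B$ be a point, a compact interval or a closed half-line, and let $\zeta=\inf\{u\geq0\colon\dist(X_u,B)\geq r\}$. Then
\[
\P^x(T_B>t)\approx t^{-1}\E^x[T_B\wedge t]\approx\P^x(\zeta<T_B),\quad x\in\R.
\]
\end{lemma}
\begin{proof}
Put $q(x)=\P^x(\zeta<T_B)$. By \eqref{eq:pruitt}, there is an integer $n\lesssim1$ such that, started from $r$, the process stays in $(r/2,3r/2)$ during $[0,t/n]$ with probability at least $1/2$. By Lemma \ref{lem:harnack}, it then returns to $r$ before $\tau$ with probability at least $c$. Repeating this $n$ times, we see that $\P^r(\tau>t)\gtrsim1$. The same holds for the dual process, so $\P^y(T_B>t)\gtrsim1$ whenever $\dist(y,B)\geq r$. Therefore
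\[
q(x)\lesssim\P^x(T_B>t)\leq t^{-1}\E^x[T_B\wedge t].
\]

Let $D=\{y\colon0<\dist(y,B)<r\}$. Then $\E^x[T_B\wedge t]\leq tq(x)+\E^x\tau_D$. Let $y\in D$ and $w=\dist(y,B)$. We have $G_D(y,y)\lesssim g(w)$ by Lemma \ref{lem:harnack}, and $q(y)\gtrsim w/r$ by Proposition \ref{prop:green} and subadditivity. (If $y$ lies to the left of $B$, use the dual statements.) Since $q(x)\geq\P^x(T_y<\tau_D)q(y)$, we conclude that
\[
\E^x\tau_D=\int_D\P^x(T_y<\tau_D)G_D(y,y)\,dy\lesssim q(x)\,r\int_0^rg(w)\frac{dw}{w}\lesssim q(x)\,rg(r)=tq(x).\qedhere
\]
\end{proof}

We record two consequences, for the same $t$ and $B$. First,
\begin{equation}\label{eq:doubling}
\P^x(T_B>t/2)\leq2t^{-1}\E^x[T_B\wedge t]\lesssim\P^x(T_B>t),\quad x\in\R.
\end{equation}
Second, taking $B=(-\infty,0]$ and using \eqref{eq:exit} and Proposition \ref{prop:green}, we get
\begin{equation}\label{eq:half}
\P^x(\tau>t)\approx1\wedge\frac{\hV(x)}{\hV(r)},\quad x>0.
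\end{equation}

\section{Escape probabilities}\label{sec:escape}
From now on $B=[-R,0]$ with $R\geq0$, unless stated otherwise. Given $x,r>0$, define a function and a measure on $(R,\infty)$ by
\[
W(z)=\frac{V(z-R)}{V(z)}\,g(z\wedge r),\qquad\omega(dz)=\frac{z-R}{x+z-R}\,W(z)^2\,\hn(dz).
\]
Let $\Omega$ be the total mass of $\omega$, so that $J_r(x,R)=(x+R)\Omega/g(r)$. By subadditivity of $V$, on $(R,\infty)$ we have
\begin{equation}\label{eq:omega}
\tfrac1{16}\ind_{z\geq2R}\Big(1\wedge\frac zx\Big)g(z\wedge r)^2\,\hn(dz)\leq\omega(dz)\leq\Big(1\wedge\frac zx\Big)g(z\wedge r)^2\,\hn(dz).
\end{equation}
Under $\cS(r)$, Lemma \ref{lem:int}(b) and (c) therefore give
\begin{equation}\label{eq:omega2}
\omega\big((R,s]\big)\lesssim\frac{g(s)}{x},\qquad\omega\big([s,\infty)\big)\lesssim\frac{g(s)}{s},\qquad0<s\leq r.
\end{equation}
Using both bounds with $s=x$ if $x\geq R$, and the second one with $s=R$ otherwise, we get
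\begin{equation}\label{eq:Jupper}
\frac{x+R}{r}+J_r(x,R)\lesssim\frac{g(x+R)}{g(r)},\quad x+R\leq r.
\end{equation}

In the rest of this section we assume the following \emph{drift condition} $\cD(r)$:
\[
\cS(\infty)\text{ holds}\quad\text{and}\quad M^{-1}\leq|\mu|\,g(r)\leq M,\quad\text{where }\mu=\E X_1.
\]
By \eqref{eq:mu}, it implies $\cC(r)$ with a larger $M$, so Section \ref{sec:green} applies. Let $u(0)=\lim_{\lambda\to0^+}u^\lambda(0)$. Every Green function is bounded by $u(0)$.

\begin{lemma}\label{lem:drift}
Assume $\cD(r)$.
\begin{itemize}
\item[(a)] If $\mu>0$, then $\hV(\infty)\approx\hV(r)$. If $\mu<0$, then $V(\infty)\approx V(r)$.
\item[(b)] $u(0)\approx g(r)$.
\item[(c)] Let $\mu<0$. Then $\hV(x)/x\approx\hV(r)/r$ for $x\geq r$. In \eqref{eq:green}, the estimate of $G$ holds for all $0<y\leq x$, and the estimate of $\Gamma$ for all $x,y>0$.
\end{itemize}
\end{lemma}
\begin{proof}
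In (a) and (b) we may assume $\mu>0$, by duality. We apply \eqref{eq:pruitt} to $X_t-\mu t$ and use \eqref{eq:mu}. For $s>0$ this gives
\[
\P^s(\tau<\infty)\leq\sum_{k\geq0}\P\Big(\sup_{t\leq2^{k+1}s/\mu}|X_t-\mu t|\geq2^ks\Big)\lesssim\sum_{k\geq0}\frac1{\mu g(2^ks)}\lesssim\frac{g(r)}{g(s)}.
\]
Thus $\P^{Ar}(\tau=\infty)\geq1/2$ for a large $A$, and (a) follows from \eqref{eq:never} and subadditivity. By \eqref{eq:hunt}, $u^\lambda(0)\P^r(\tau=\infty)\leq G(r,r)$. So (a) and Lemma \ref{lem:harnack} give $u(0)\lesssim g(r)$. The reverse bound is in Lemma \ref{lem:H}.

Now let $\mu<0$ and $A\geq1$. The time $\theta=\tau_{(2Ar,\infty)}$ is finite. For $x>2Ar$, by \eqref{eq:IW} and Lemma \ref{lem:int}(a),
\[
\P^x(X_\theta<Ar)\leq u(0)\int_{(Ar,\infty)}z\,\hn(dz)\leq C\frac{g(r)}{g(Ar)}\leq\frac12,
\]
provided $A$ is large. Together with Lemma \ref{lem:harnack}, this shows that $\P^x(T_r<\tau)\gtrsim1$ for all $x\geq r$. By translation, $\P^x(T_y<\tau)\gtrsim1$ for $r\leq y\leq x$.

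Let $x\geq r$ and $0<y\leq x$. It follows that $G(x,y)\gtrsim G(r,y)$ if $y\leq r$, and that $G(x,y)\gtrsim G(y,y)\geq G(r,r)$ if $y\geq r$. On the other hand, $G(x,y)\leq u(0)V(y)/V(x)$ by \eqref{eq:Ghit} and the dual of \eqref{eq:exit}. In view of (a), (b) and Proposition \ref{prop:green}, these bounds give
\[
G(x,y)\approx\hV(r)V(y)/r.
\]
In particular $\hV(x)V(x)\geq\Gamma(x,x)\gtrsim xV(x)\hV(r)/r$. With subadditivity, this proves $\hV(x)/x\approx\hV(r)/r$, and hence the estimate of $G$. The estimate of $\Gamma(x,y)$ follows by integration for $y\leq x$. For $y>x$ it follows from $\Gamma(x,y)\geq\Gamma(x,x)$ and \eqref{eq:Gamma0}.
\end{proof}

Put $\ell(s)=s/\hV(s)$. This function is continuous on $(0,\infty)$, and
\begin{equation}\label{eq:ell}
\frac{s}{s'}\,\ell(s')\leq\ell(s)\leq2\ell(s'),\quad0<s\leq s'.
\end{equation}
Call a positive number \emph{admissible} if it is at most $r$, or if $\mu<0$. Proposition \ref{prop:green} and Lemma \ref{lem:drift} show that $V(z)\approx\ell(z)g(z\wedge r)$ for admissible $z$. Consequently, for admissible $x$ and on the set of admissible $z>R$,
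\begin{equation}\label{eq:key}
\Gamma(x,z-R)\,W(z)\,\hn(dz)\approx\Gamma\Big(x,\frac{z-R}2\Big)W(z)\,\hn(dz)\approx\hV(x)\,\ell(z)\,\omega(dz).
\end{equation}

We are going to estimate the functions
\[
f(y)=g(r)\,\P^y(T_B=\infty),\qquad f_-(y)=f(-R-y).
\]
Passing to the dual process interchanges $f$ and $f_-$. The strong Markov property gives $f(x)\geq\P^x(T_y<\tau)f(y)$ for $x,y>0$. Together with \eqref{eq:IW}, it also gives
\begin{equation}\label{eq:decomp}
f(x)=g(r)\P^x(\tau=\infty)+\int_{(R,\infty)}I(x,z)\,\hn(dz),\quad x>0,
\end{equation}
where
\[
I(x,z)=\int_0^{z-R}G(x,y)f_-(z-R-y)\,dy.
\]

\begin{lemma}\label{lem:apriori}
Assume $\cD(r)$, and let $s>0$ satisfy $R\leq s\leq r$ in {\rm(b)} and {\rm(c)}.
\begin{itemize}
\item[(a)] $f(y)\lesssim g(|y|)$ for $y\neq0$.
\item[(b)] $f(s)+f_-(s)\gtrsim g(s)$.
\item[(c)] For $0<x\leq s$,
\[
f(x)\lesssim\frac{\hV(x)}{\hV(s)}\,g(s)+\int_{(R,s]}I(x,z)\,\hn(dz).
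\]
\item[(d)] If $z>R$ is admissible and $0<w\leq z-R$, then $f_-(w)\lesssim W(z)$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:hit}, $\P^y(T_0=\infty)=K(-y)/u(0)$. Since $T_B\leq T_0$, part (a) for $|y|\leq r$ follows from Lemmas \ref{lem:H} and \ref{lem:drift}(b). For $|y|>r$ use $f\leq g(r)$.

For (b), note that $\P^y(T_0=\infty)\leq\P^y(T_B=\infty)+\sup_{w\in B}\P^w(T_0=\infty)$. If $A\geq2$ and $As\leq r$, we add these inequalities for $y=\pm As$ and use Lemma \ref{lem:H} to get
\[
f(As)+f_-(As-R)\geq cg(As)-Cg(s),
\]
with $c$ and $C$ independent of $A$. Fix $A$ so large that the right-hand side is at least $g(s)$. As $As-R\in[s,As]$, Lemma \ref{lem:harnack} gives (b) when $As\leq r$. If $As>r$, then \eqref{eq:never} and Lemma \ref{lem:drift}(a) show that $f(s)$ or $f_-(s)$, according to the sign of $\mu$, is at least $cg(r)$.

For (c), let $\theta=\tau_{(0,s)}$, so that $f(x)=\E^xf(X_\theta)$. By (a), $f(y)\lesssim g(s)(1+|y|/s)$ for all $y$. By \eqref{eq:Gamma0}, $\E^x\theta\leq\hV(x)V(s)$. Hence, by \eqref{eq:IW} and Lemma \ref{lem:int}(a), the event $\{|\Delta X_\theta|>s\}$ contributes at most
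\[
C\hV(x)V(s)g(s)\int_{|z|>s}\frac{|z|}{s}\,\nu(dz)\lesssim\hV(x)V(s)g(s)h(s)\approx\frac{\hV(x)}{\hV(s)}\,g(s).
\]
By \eqref{eq:exit}, the event $\{s\leq X_\theta\leq2s\}$ obeys the same bound. Outside these two events $f(X_\theta)=0$, unless $X$ passes over $B$ by a downward jump whose length is in $(R,s]$. By \eqref{eq:IW}, such jumps contribute at most the integral in (c).

To prove (d), apply (c) with $s=R$ to the dual process. This gives
\begin{equation}\label{eq:boundary}
f_-(w)\lesssim\frac{V(w)}{V(R)}\,g(R),\quad0<w\leq R\leq r.
\end{equation}
Let $z\leq r$. If $z<2R$, then (d) follows from \eqref{eq:boundary}. If $z\geq2R$, then $W(z)\geq g(z)/2$ and (d) follows from (a). Now let $z>r$ and $\mu<0$, so that $W(z)\approx g(r)V(z-R)/V(r)$. If $z-R\geq r/2$, it suffices to use $f_-\leq g(r)$. Otherwise $w<r/2<R$. Shortening $B$ to length $r/2$, with its left end fixed, can only increase $f_-(w)$, so \eqref{eq:boundary} applies with $r/2$ in place of $R$.
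\end{proof}

The right-hand side of \eqref{eq:key} contains $\ell(z)$, whereas the estimate we aim at contains $\ell(x+R)$. To pass from one to the other, we show that $\ell$ can grow substantially only where there are many negative jumps, or where a positive drift is felt.

\begin{lemma}\label{lem:growth}
Assume $\cD(r)$. There are $A_0\geq4$ and $c>0$ with the following property. If $0<s_1<s_2\leq r$ and $\ell(s_2)\geq A_0\ell(s_1)$, then
\[
\text{either}\quad\mu>0\ \text{ and }\ s_2\geq cr,\qquad\text{or}\quad\int_{(2s_1,A_0s_2]}z\,g(z\wedge s_2)\,\hn(dz)\geq c.
\]
\end{lemma}
\begin{proof}
Let $\theta=\tau_{(0,s_2)}$. Since $\E^{s_1}\theta\leq\hV(s_1)V(s_2)<\infty$, Wald's identity gives
\[
\E^{s_1}X_\theta^+=s_1+\mu\E^{s_1}\theta+\E^{s_1}X_\theta^-.
\]
By Proposition \ref{prop:green}, the left-hand side is at least $s_2\P^{s_1}(T_{s_2}<\tau)\gtrsim\hV(s_1)\ell(s_2)$. The undershoot $X_\theta^-$ is at most the length of the last jump. So \eqref{eq:IW} and \eqref{eq:Gamma0} yield
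\[
\E^{s_1}X_\theta^-\leq2s_1+\hV(s_1)\int_{(2s_1,\infty)}z\,V(z\wedge s_2)\,\hn(dz).
\]
We divide by $\hV(s_1)\ell(s_2)$ and use $V(w)\approx\ell(w)g(w)\lesssim\ell(s_2)g(w)$ for $w\leq s_2$. The result is
\[
1\lesssim\frac{\ell(s_1)}{\ell(s_2)}+\ind_{\mu>0}\frac{g(s_2)}{g(r)}+\int_{(2s_1,\infty)}z\,g(z\wedge s_2)\,\hn(dz).
\]
The first term is at most $1/A_0$. By Lemma \ref{lem:int}(a), the integral over $(A_0s_2,\infty)$ is at most $Cg(s_2)/g(A_0s_2)\leq CA_0^{1-\alpha}$. For large $A_0$ both are absorbed by the left-hand side. Finally, $g(s_2)\gtrsim g(r)$ implies $s_2\gtrsim r$ by \eqref{eq:g}.
\end{proof}

\begin{proposition}\label{prop:escape}
Assume $\cD(r)$ and let $R\geq0$, $x>0$. If $\mu>0$, assume also that $x+R\leq r$. Then
\[
\P^x(T_B=\infty)\approx\frac{\hV(x)}{\hV(x+R)}\Big(\ind_{\mu>0}\,\frac{x+R}{r}+J_r(x,R)\Big).
\]
\end{proposition}
\begin{proof}
Put $a=x+R$ and $k=\ind_{\mu>0}\,g(r)/r$. We have to show that
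\[
f(x)\approx\hV(x)\,\ell(a)\,(k+\Omega).
\]

\emph{Upper bound.} By Lemma \ref{lem:apriori}(d) and \eqref{eq:key}, on the set of admissible $z>R$,
\begin{equation}\label{eq:Iupper}
I(x,z)\,\hn(dz)\lesssim\hV(x)\,\ell(z)\,\omega(dz).
\end{equation}
So if $s\in[a,r]$ and $\ell\leq A_0\ell(a)$ on $[a,s]$, then Lemma \ref{lem:apriori}(c) and \eqref{eq:ell} give
\begin{equation}\label{eq:upper}
f(x)\lesssim\hV(x)\,\ell(a)\Big(\frac{g(s)}{s}+\Omega\Big).
\end{equation}

Suppose first that $\ell(s)\geq A_0\ell(a)$ for some $s\in(a,r]$, and take the smallest such $s$. Then \eqref{eq:upper} holds, and we apply Lemma \ref{lem:growth} to the pair $a<s$. Its first alternative gives $g(s)/s\lesssim k$. For $z\leq A_0s$ we have $zg(s)/s\leq A_0g(z\wedge s)$, so the second alternative and \eqref{eq:omega} give
\[
\frac{g(s)}{s}\lesssim\int_{(2a,A_0s]}g(z\wedge s)^2\,\hn(dz)\lesssim\Omega.
\]

Suppose now that there is no such $s$. If $\mu>0$, we use \eqref{eq:upper} with $s=r$. If $\mu<0$, then $\ell\lesssim\ell(a)$ on $(0,\infty)$ by \eqref{eq:ell} and Lemma \ref{lem:drift}(c). Moreover $\P^x(\tau=\infty)=0$, so the bound follows from \eqref{eq:decomp} and \eqref{eq:Iupper}.

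\emph{Lower bound.} By \eqref{eq:decomp}, \eqref{eq:never}, Lemma \ref{lem:drift}(a) and \eqref{eq:ell},
\begin{equation}\label{eq:lowerk}
f(x)\gtrsim\hV(x)\,\ell(a)\,k.
\end{equation}
Put $a'=a\wedge r$. Then $\ell(a')\approx\ell(a)$ by Lemma \ref{lem:drift}(c). If $\ell(z)>\ell(a')/A_0$ for all $z>R$, let $s_0=R$. Otherwise let $s_0$ be the largest $z$ with $\ell(z)\leq\ell(a')/A_0$; by \eqref{eq:ell} it exists and satisfies $R<s_0\leq a'/A_0$. In both cases $\ell\gtrsim\ell(a)$ on $(s_0,\infty)$. We first prove that
\begin{equation}\label{eq:lower}
f(x)\gtrsim\hV(x)\,\ell(a)\,\omega\big((s_0,\infty)\big).
\end{equation}
Split $(s_0,\infty)$ into three sets: $Z_1=\{z\in(s_0,r]\colon f(z)\geq f_-(z)\}$, the set $Z_2$ of the remaining admissible points, and the set $Z_3$ of non-admissible points.

Let $s\in Z_1$. Then $f(s)\gtrsim g(s)\approx G(s,s)$ by Lemma \ref{lem:apriori}(b). Hence, by \eqref{eq:Ghit}, \eqref{eq:green} and Lemma \ref{lem:drift}(c),
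\[
f(x)\geq\P^x(T_s<\tau)f(s)\gtrsim G(x,s)\approx\frac{\hV(x)\,\ell(s)\,g(s)}{x\vee s}\gtrsim\hV(x)\,\ell(a)\,\frac{g(s)}{x\vee s}.
\]
By \eqref{eq:omega2}, the last fraction is at least $c\,\omega((R,s])$ if $s\leq x$, and at least $c\,\omega([s,\infty))$ if $s>x$. The set $Z_1\cap(0,x]$ is covered by an increasing sequence of intervals of the first kind, and $Z_1\cap(x,\infty)$ by one of the second kind. Therefore $f(x)\gtrsim\hV(x)\ell(a)\omega(Z_1)$.

Let $z\in Z_2$ and $(z-R)/2\leq w\leq z-R$. If $z\leq r$, then $f_-(z)\gtrsim g(z)$ by Lemma \ref{lem:apriori}(b), and Proposition \ref{prop:green} for the dual process gives
\[
f_-(w)\geq\hP^w(T_z<\tau)f_-(z)\gtrsim\frac{V(w)}{V(z)}\,g(z)\gtrsim W(z).
\]
If $z>r$, then $\mu<0$, and $f_-(w)\geq g(r)V(w)/V(\infty)\gtrsim W(z)$ by the dual of \eqref{eq:never} and Lemma \ref{lem:drift}(a). Thus $I(x,z)\gtrsim\Gamma(x,(z-R)/2)W(z)$ on $Z_2$. By \eqref{eq:decomp} and \eqref{eq:key}, $f(x)\gtrsim\hV(x)\ell(a)\omega(Z_2)$.

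The set $Z_3$ is empty if $\mu<0$. If $\mu>0$, then $\omega(Z_3)\leq g(r)^2h(r)=k$, and \eqref{eq:lowerk} applies. This proves \eqref{eq:lower}.

It remains to show that $\omega((R,s_0])\lesssim k+\omega((s_0,\infty))$ when $s_0>R$. In this case $R<a/4$, so $x\approx a$. By \eqref{eq:omega2}, $\omega((R,s_0])\lesssim g(s_0)/x$. We apply Lemma \ref{lem:growth} to the pair $s_0<a'$. In the first alternative $\mu>0$ and $x\gtrsim r$, so $g(s_0)/x\lesssim k$. In the second, every $z\in(2s_0,A_0a']$ satisfies $2R<z\lesssim x$, and \eqref{eq:omega} gives
\[
\omega\big((s_0,\infty)\big)\gtrsim\int_{(2s_0,A_0a']}\frac zx\,g(z\wedge r)^2\,\hn(dz)\gtrsim\frac{g(s_0)}{x}\int_{(2s_0,A_0a']}z\,g(z\wedge a')\,\hn(dz)\gtrsim\frac{g(s_0)}{x}.\qedhere
\]
\end{proof}

\section{Estimates}\label{sec:estimates}
We now pass to finite times. The link is that rare jumps do not change the order of the truncated mean of a hitting time.

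\begin{lemma}\label{lem:perturb}
Let $t,N>0$ and $X=Y+Z$, where $Y$ is a L\'{e}vy process and $Z$ is an independent compound Poisson process, started from $0$, with jump rate in $[0,N/t]$. Let $T$ and $T^Y$ be the hitting times of a closed set by $X$ and $Y$. Then
\[
e^{-N}\E^x[T^Y\wedge t]\leq\E^x[T\wedge t]\leq(1+N)\,\E^x[T^Y\wedge t],\quad x\in\R.
\]
\end{lemma}
\begin{proof}
Let $\eta$ be the first jump time of $Z$. On $\{\eta>T^Y\wedge t\}$ we have $T\wedge t=T^Y\wedge t$. Given $Y$, this event has probability at least $e^{-N}$, and its complement has probability at most $N(T^Y\wedge t)/t$.
\end{proof}

Here is our main result. Starting points to the left of $B$ are covered by applying it to the dual process.

\begin{theorem}\label{thm:main}
Let $r>0$ and $t=1/h(r)$. Suppose that \eqref{eq:scaling} holds for $0<s\leq s'\leq r$ and that $|b_r|\leq Mrh(r)$. Let $R\geq0$, $B=[-R,0]$, $x>0$, and let $J_r$ be given by \eqref{eq:J}. Then
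\[
\P^x(T_B>t)\approx\frac{\hV(x)}{\hV(x+R)}\Big(\frac{x+R}{r}+J_r(x,R)\Big),\quad x+R\leq r,
\]
and
\[
\P^x(T_B>t)\approx1\wedge\frac{\hV(x)}{\hV(r)},\quad x+R>r.
\]
The constants depend only on $\alpha$, $\chi$ and $M$.
\end{theorem}
\begin{proof}
Let $Y$ be obtained from $X$ by removing the jumps of absolute value at least $r$. These occur at rate at most $h(r)$, and $\E Y_1=b_r$. Let $\Pi$ be an independent Poisson process of rate $(M+1)h(r)$, and put
\[
X^*=Y+5r\Pi.
\]
A star marks objects related to $X^*$. For $s\leq r$ we have $h^*(s)=h(s)-\nu(|z|\geq r)+(M+1)h(r)$, so
\[
h(s)\leq h^*(s)\leq(M+2)h(s),\quad s\leq r.
\]
Since the jumps of $X^*$ are bounded by $5r$, we have $r^2h^*(r)\leq s^2h^*(s)\leq25r^2h^*(r)$ for $s\geq r$. As $\alpha\leq2$, the process $X^*$ satisfies $\cS(\infty)$ with a smaller $\chi$. Its mean $b_r+5(M+1)rh(r)$ is positive and comparable to $rh^*(r)$. Thus $X^*$ satisfies $\cD(r)$, with parameters depending only on $\alpha$, $\chi$ and $M$.

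Apply Lemmas \ref{lem:time} and \ref{lem:perturb} to both $X$ and $X^*$, and note that $1/h^*(r)\approx t$. We get
\begin{equation}\label{eq:transfer}
\P^x(T_B>t)\approx t^{-1}\E^x[T_B\wedge t]\approx t^{-1}\E^x[T^*_B\wedge t]\approx\P^x(\zeta^*<T^*_B).
\end{equation}
The same is true with a closed half-line in place of $B$. By \eqref{eq:half} and its dual, it follows that
\begin{equation}\label{eq:Vtransfer}
\frac{\hV(s)}{\hV(r)}\approx\frac{\hV^*(s)}{\hV^*(r)},\qquad\frac{V(s)}{V(r)}\approx\frac{V^*(s)}{V^*(r)},\qquad0<s\leq r.
\end{equation}

Let $x+R\leq r$. We claim that
\begin{equation}\label{eq:forever}
\P^x(\zeta^*<T^*_B)\approx\P^x(T^*_B=\infty).
\end{equation}
The inequality $\geq$ holds because $\zeta^*$ is finite. For the converse, note that the negative jumps of $X^*$ are shorter than $r$. Hence at time $\zeta^*$ the process lies in $[r,\infty)$ or in $[-3r,-R-r]$. From the first set it avoids $B$ forever with probability at least $c$, by \eqref{eq:never} and Lemma \ref{lem:drift}(a). Suppose it starts from the second set. By \eqref{eq:pruitt}, for a small fixed $\eps$ the following has probability at least $c$: during $[0,\eps t]$ the process $Y$ moves by less than $r$, and $\Pi$ jumps. On this event $X^*$ stays in $(-4r,-R)$ until the first jump of $\Pi$, which takes it to $[r,\infty)$. This proves \eqref{eq:forever}.

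By \eqref{eq:transfer}, \eqref{eq:forever} and Proposition \ref{prop:escape},
\[
\P^x(T_B>t)\approx\frac{\hV^*(x)}{\hV^*(x+R)}\Big(\frac{x+R}{r}+J^*_r(x,R)\Big).
\]
In both $J_r$ and $J_r^*$, the range $z\geq r$ contributes at most $C(x+R)/r$. On $(R,r)$ the measures $\hn$ and $\hn^*$ coincide, and the integrands are comparable by \eqref{eq:Vtransfer} and because $g^*\approx g$ on $(0,r]$. So the stars can be dropped, which proves the first estimate.

Let $x+R>r$. The lower bound follows from \eqref{eq:half}, since $T_B\geq\tau$. The upper bound is trivial if $x\geq r/2$. Otherwise $R>r/2$ and $T_B\leq T_{[-r/2,0]}$, so it follows from the first estimate and \eqref{eq:Jupper}.
\end{proof}

\begin{remark}
The theorem is false for $\alpha=1$. For the symmetric Cauchy process, $g$ is constant and $J_r(r-1,1)$ is of order $\log r$ as $r\to\infty$.
\end{remark}

Under $\cS(\infty)$, the function $h$ is a decreasing bijection of $(0,\infty)$, and $g$ maps $(0,\infty)$ onto itself. The next theorem covers all times and every value of the mean.

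\begin{theorem}\label{thm:global}
Assume $\cS(\infty)$ and let $\mu=\E X_1$. If $\mu=0$, put $t_0=\infty$. Otherwise choose $\rho$ with $\rho h(\rho)=|\mu|$ and put $t_0=1/h(\rho)$. Let $R\geq0$ and $x>0$.
\begin{itemize}
\item[(i)] For finite $t\in(0,t_0]$, the estimates of Theorem \ref{thm:main} hold with $r=h^{-1}(1/t)$.
\item[(ii)] If $\mu>0$ and $t\geq t_0$, then $\P^x(T_B>t)\approx\P^x(T_B=\infty)\approx\P^x(T_B>t_0)$.
\item[(iii)] If $\mu<0$ and $t\geq t_0$, then
\[
\P^x(T_B>t)\approx\P^x(\tau>t)+\frac{\hV(x)}{\hV(x+R)}\,J_\rho(x,R).
\]
\end{itemize}
The constants depend only on $\alpha$ and $\chi$.
\end{theorem}
\begin{proof}
In (i) we have $|\mu|\lesssim1/g(r)$, so $\cC(r)$ follows from \eqref{eq:mu}.

If $\mu\neq0$, then $\cD(\rho)$ holds with $M=1$. For (ii) it suffices to prove $\P^x(T_B>t_0)\lesssim\P^x(T_B=\infty)$. This follows by comparing (i) with Proposition \ref{prop:escape} if $x+R\leq\rho$, and with \eqref{eq:never} and Lemma \ref{lem:drift}(a) otherwise.

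In (iii), the second term is comparable to $\P^x(T_B=\infty)$ by Proposition \ref{prop:escape}, which gives the lower bound. Next,
\[
\P^x(T_B>t)\leq\P^x(\tau>t-t_0/2)+\E^x\P^{X_\tau}(T_B>t_0/2).
\]
By the Markov property at time $t-t_0$ and \eqref{eq:doubling} for the half-line, the first term is at most $C\P^x(\tau>t)$. By \eqref{eq:doubling} and part (ii) for the dual process, $\P^y(T_B>t_0/2)\lesssim\P^y(T_B=\infty)$ for $y<-R$, and both sides vanish for $y\in B$. So the second term is at most $C\P^x(T_B=\infty)$.
\end{proof}

The term $\P^x(\tau>t)$ in (iii) cannot be omitted, because $T_B=\tau$ when there are no negative jumps. We next specialize to points.

\begin{corollary}\label{cor:point}
Assume $\cC(r)$ and let $\lambda=1/t=h(r)$. For $0<x\leq r$,
\[
\P^x(T_0>t)\approx\frac{K^\lambda(-x)}{g(r)}\approx\frac xr+\frac1{g(r)}\int_{(0,\infty)}(x\wedge z)\,g(z\wedge r)^2\,\hn(dz).
\]
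If $\cS(\infty)$ holds and $\E X_1=0$, then \eqref{eq:K} holds, with the convention $1/\infty=0$.
\end{corollary}
\begin{proof}
By \eqref{eq:hit} and Lemma \ref{lem:H},
\[
K^\lambda(-x)=u^\lambda(0)\,\E^x\big[1-e^{-\lambda T_0}\big]\approx g(r)\,t^{-1}\E^x[T_0\wedge t].
\]
Now use Lemma \ref{lem:time} and Theorem \ref{thm:main} with $R=0$. For \eqref{eq:K}, multiply by $g(r)$ and let $r\to\infty$. Then $r/g(r)\to\sigma^2+\int z^2\,\nu(dz)\approx\E X_1^2$. The integrals converge by dominated convergence, in view of $g(z\wedge r)\lesssim g(z)$ and Lemma \ref{lem:int}.
\end{proof}

\subsection{Processes which satisfy the estimate \texorpdfstring{\eqref{eq:old}}{(1.1)}}\label{subsec:ex}
In this subsection constants may depend on the process. By \eqref{eq:Jupper}, the upper bound in \eqref{eq:old} holds for every centred process with global scaling, as was already shown in \cite[Lemma 6.6]{GLM}. We now decide when the lower bound holds. Condition (ii) below is the limit, as $\lambda\to0^+$, of the third assumption of \cite[Theorem 6.10]{GLM}. That assumption is written there for $K^\lambda(x)$; by \eqref{eq:hit}, the branch relevant to the starting point $x$ is $K^\lambda(-x)$.

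\begin{theorem}\label{thm:criterion}
Assume $\cS(\infty)$ and $\E X_1=0$. The following are equivalent.
\begin{itemize}
\item[(i)] The estimate \eqref{eq:old} holds for all $x,R>0$ and $r\geq x+R$, with $t=1/h(r)$.
\item[(ii)] $K(-x)\gtrsim H(x)$ for $x>0$.
\item[(iii)] Condition \eqref{eq:criterion} holds for some $C$.
\end{itemize}
\end{theorem}
\begin{proof}
Put $v(s)=s^2h(s)=s/g(s)$ and $m_-(s)=\int_{(0,s]}z^2\,\hn(dz)$. The function $v$ is continuous and non-decreasing, with $v(0^+)=\sigma^2$ and $v(\infty)\leq\E X_1^2\leq2v(\infty)$. Let
\[
\Psi(s)=\frac1{\E X_1^2}+\int_{(s,\infty)}g(z)^2\,\hn(dz)=\frac1{\E X_1^2}+\int_{(s,\infty)}\frac{dm_-(z)}{v(z)^2}.
\]
By Lemma \ref{lem:int}(c), $\Psi\leq4/v$. We show that each of (i)--(iii) is equivalent to
\begin{equation}\label{eq:Psi}
\Psi(s)\geq c_0/v(s)\quad\text{for some }c_0\in(0,1]\text{ and all }s>0.
\end{equation}

Note that $H\approx g$ by Lemma \ref{lem:H}. If (i) holds, then $T_0\geq T_B$ and letting $R\to0^+$ give $\P^x(T_0>t)\gtrsim g(x)/g(r)$ for $x<r$. So (ii) follows from Corollary \ref{cor:point} as $r\to\infty$. If (ii) holds, then \eqref{eq:K} and Lemma \ref{lem:int}(b) give, uniformly in $A\geq1$,
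\[
g(As)\lesssim K(-As)\lesssim g(s)+As\Psi(s).
\]
Taking $A$ large, we obtain \eqref{eq:Psi}. If \eqref{eq:Psi} holds and $a=x+R\leq r$, then by \eqref{eq:omega},
\[
\frac{g(a)}{a}\lesssim\Psi(2a)\leq\Psi(r)+\int_{(2a,\infty)}g(z\wedge r)^2\,\hn(dz)\lesssim\frac{g(r)}{r}+\Omega.
\]
Now Theorem \ref{thm:global}(i) and \eqref{eq:Jupper} yield (i).

By Lemma \ref{lem:int}(d), condition (iii) means that $\sigma^2+m_-\geq c_1v$ for some $c_1\in(0,1]$. Assume this and let $s>0$. If $v(\infty)\leq2v(s)/c_1$, then $\Psi(s)\geq c_1/(4v(s))$. Otherwise choose $s'>s$ with $v(s')=2v(s)/c_1$. Then $m_-(s')-m_-(s)\geq c_1v(s')-v(s)=v(s)$, so $\Psi(s)\geq v(s)/v(s')^2=c_1^2/(4v(s))$.

Conversely, assume \eqref{eq:Psi} and let $s'>0$. If $\sigma^2\geq c_0v(s')/8$, there is nothing to prove. Otherwise choose $s<s'$ with $v(s)=c_0v(s')/8$. Then
\[
\frac{c_0}{v(s)}\leq\Psi(s)\leq\frac{m_-(s')}{v(s)^2}+\frac4{v(s')}=\frac{m_-(s')}{v(s)^2}+\frac{c_0}{2v(s)},
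\]
and hence $m_-(s')\geq c_0^2v(s')/16$.
\end{proof}

For instance, let $\nu(dz)=(C_d\ind_{z<0}+C_u\ind_{z>0})\,\nu_0(dz)$ with a symmetric $\nu_0$. Then \eqref{eq:criterion} holds whenever $C_d>0$. In \cite[Subsection 6.1]{GLM} this family is treated for regular $\nu_0$ and $C_u/C_d$ close to $1$.

When \eqref{eq:criterion} fails, new orders of magnitude appear. Let $1<\alpha<\beta<2$, and let $X$ be centred, with $\sigma=0$ and
\[
\nu(dz)=\big(|z|^{-1-\beta}\ind_{z<0}+z^{-1-\alpha}\ind_{z>0}\big)\,dz.
\]
Then $h(s)\approx s^{-\alpha}+s^{-\beta}$. For $1\leq x\leq t^{1/\alpha}$, Corollary \ref{cor:point} gives
\[
\P^x(T_0>t)\approx\frac{x}{t^{1/\alpha}}+\frac{\phi(x)}{t^{1-1/\alpha}},\qquad
\phi(x)=\begin{cases}x^{2\alpha-1-\beta},&\beta<2\alpha-1,\\ \log(1+x),&\beta=2\alpha-1,\\ 1,&\beta>2\alpha-1,\end{cases}
\]
while the right-hand side of \eqref{eq:old} is of order $x^{\alpha-1}/t^{1-1/\alpha}$.

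We finish with the question from \cite{U18}. Let $(S_n)$ be an irreducible random walk on $\Z$ with $S_0=0$ and $\E S_1=0$. Its potential function is the convergent series $\mathfrak a(x)=\sum_{n\geq0}\big(\P(S_n=0)-\P(S_n=-x)\big)$, see \cite[Section 28]{Spitzer}.

\begin{corollary}\label{cor:walk}
Suppose that the function $s\mapsto\E[1\wedge S_1^2/s^2]$ satisfies \eqref{eq:scaling} for $1\leq s\leq s'$. Then
\[
\liminf_{x\to+\infty}\frac{\mathfrak a(x)}{\mathfrak a(x)+\mathfrak a(-x)}>0\quad\text{if and only if}\quad\limsup_{s\to\infty}\frac{\E[S_1^2;\,0<S_1\leq s]}{\E[S_1^2;\,-s\leq S_1<0]}<\infty.
\]
\end{corollary}
\begin{proof}
Choose $j\neq0$ with $p=\P(S_1=j)>0$. Let $X$ be the centred L\'{e}vy process with $\sigma^2=pj^2/2$ whose L\'{e}vy measure is the law of $S_1$ restricted to $\Z\setminus\{0,j\}$. Then $h(s)\approx s^{-2}$ for $s\leq1$ and $h(s)\approx\E[1\wedge S_1^2/s^2]$ for $s\geq1$, so $\cS(\infty)$ holds. Since $\P(S_1<0)>0$, the second condition of the corollary is equivalent to \eqref{eq:criterion} for $X$.

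Let $\psi_0(\xi)=1-\E e^{i\xi S_1}$. We have $|\psi(\xi)-\psi_0(\xi)|\lesssim|\xi|^3$ and $\Re\psi(\xi)\geq\sigma^2\xi^2$. By irreducibility, $\Re\psi_0(\xi)\gtrsim\xi^2$ on $[-\pi,\pi]$. Abel's theorem and \eqref{eq:hit} give
\[
\mathfrak a(x)=\lim_{\lambda\to0^+}\frac1{2\pi}\int_{-\pi}^\pi\frac{1-e^{ix\xi}}{\lambda+\psi_0(\xi)}\,d\xi,\qquad K(-x)=\lim_{\lambda\to0^+}\frac1{2\pi}\int_\R\frac{1-e^{ix\xi}}{\lambda+\psi(\xi)}\,d\xi.
\]
Therefore
\[
|\mathfrak a(x)-K(-x)|\lesssim1+\int_0^\pi\big(1\wedge|x|\xi\big)\frac{d\xi}{\xi}\lesssim\log(2+|x|),\quad x\in\Z.
\]
As $H(x)\gtrsim x^{\alpha-1}$ for $x\geq1$, the first condition of the corollary says that $K(-x)\gtrsim H(x)$ for large integers $x$. Such a bound extends to all $x>0$, because the right-hand side of \eqref{eq:K} is non-decreasing and concave, while $H\approx g$ satisfies \eqref{eq:g} and $g(x)\leq x/\sigma^2$. Theorem \ref{thm:criterion} completes the proof.
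\end{proof}

\end{document}
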